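\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Psp}{\mathscr{P}}
\newcommand{\Tan}{\mathbf{Tan}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\quad}
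\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Tangent cones in the $p$-Wasserstein spaces\\ over Hilbert spaces and Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the geometric tangent cone to the $p$-Wasserstein space at an arbitrary measure, for every $p\in[1,\infty)$, over a separable Hilbert space or a complete Riemannian manifold. Its centred elements are always the measure fields carried by the normal spaces to the DC surfaces that the measure charges; this was known for $p=2$ in $\R^d$. The other elements fall into three regimes. For $p\ge2$, they are described by gradients and normal vectors. For $1<p<2$, part of the mass may stay at rest while the remainder leaves a set that is not a DC surface, and the cone may be neither convex nor symmetric. For $p=1$, the cone is governed by the decomposability bundle of Alberti and Marchese.
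\end{abstract}

\section*{Introduction}

Lott \cite{Lot17} computed the tangent cone to the quadratic Wasserstein space over a compact Riemannian manifold at a measure that is absolutely continuous on a smooth submanifold. Tangent elements are gradients along the submanifold, and are free to split mass in the normal directions. Aussedat \cite{Aus25} removed every assumption on the measure, in the case of $\R^d$ and $p=2$. She showed that any $\mu$ is a sum of pieces living on DC (difference of convex) surfaces of the various dimensions, and that a centred measure field is tangent exactly when it is normal to these surfaces. We prove that this theorem holds for every exponent, on manifolds and in infinite dimension, and we determine the non-centred tangent fields as well.

\medskip
The following statement gathers Theorems \ref{thm:decomp}, \ref{thm:p}, \ref{thm:one} and \ref{thm:centred}. The cone $\Tan^p_\mu$ is the closure of the positive multiples of the velocities of $W_p$-geodesics issued from $\mu$. Its elements are measures $\xi$ on pairs $(x,v)$, with first marginal $\mu$.

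\begin{theorem*}
Let $\Omega$ be a separable Hilbert space or a complete connected Riemannian manifold, let $1\le p<\infty$ and $\mu\in\Psp_p(\Omega)$. There are closed subspaces $N(x)\subset\T_x\Omega$, independent of $p$, with the following properties.
\begin{enumerate}[label=\roman*)]
\item $N(x)$ is the closed span of the normals at $x$ to countably many DC hypersurfaces. For $k<\infty$, the restriction of $\mu$ to $\{\dim N=k\}$ is concentrated on countably many DC surfaces of codimension $k$, whose normal space is $N$, and it vanishes on DC surfaces of codimension $k+1$.
\item A centred measure field belongs to $\Tan^p_\mu$ if and only if it is concentrated on the graph of $N$.
\item Let $p\ge2$ and $q=p/(p-1)$. Then $\xi\in\Tan^p_\mu$ if and only if the barycenter of the momenta $|v|^{p-2}v$ is an $L^q_\mu$-limit of gradients, and at almost every $x$ the momenta lie in a single coset of $N(x)$.
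\item If $1<p<2$, the same holds with one alternative to the coset condition: the momenta at $x$ may be approximated by the sets $\{0\}\cup\partial u_n(x)$ with $x\in E_n$. Here $(u_n,E_n)$ is a fixed sequence in which $u_n$ is semiconvex, and is H\"older with exponent $p$ on the compact set $E_n$.
\item If $p=1$, then $\xi\in\Tan^1_\mu$ if and only if there is a limit $b$ of gradients of smooth $1$-Lipschitz functions such that $v/|v|\in b(x)+N(x)$ for $\xi$-almost every $(x,v)$ with $v\ne0$.
\end{enumerate}
\end{theorem*}

Gigli \cite{Gig11} proved, for $p=2$ and in finite dimension, that all optimal plans issued from $\mu$ are induced by maps if and only if $\mu$ vanishes on DC hypersurfaces. Corollary \ref{cor:monge} gives the exact criterion for every $p>1$. Gigli's condition remains the right one for $p\ge2$, and this range is sharp. For each $p_0\in(1,2)$, we construct a measure on $\R^2$ that vanishes on DC curves and admits optimal plans that split mass exactly when $p\le p_0$. For these exponents its tangent cone is not symmetric, so the alternative in iv) cannot be expressed by enlarging the subspace $N$.

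It is asked in \cite{Aus25} whether the decomposability bundle of \cite{AM16} is related to the tangent cone for some other cost. Theorem \ref{thm:AM} gives a positive answer. In particular, a vector field on $\R^d$ is orthogonal to this bundle if and only if it is tangent for all the costs $\min(|x-y|,2R)$, $R>0$. A different link with $W_1$ is given in \cite{AAB26}, where the Monge--Kantorovich tangent bundle is characterized by the first-order stability of the distance along the curves $(id+h\sigma)_\#\mu$.

\medskip
For $\Omega=\R^d$ and $p=2$, points i)--iii) follow from \cite{Aus25,Gig11}, and the case $d=1$ goes back to \cite{SW14}. Tangent fields induced by maps are treated in \cite[Section 8.5]{AGS05} for $p>1$ in Hilbert spaces, and in \cite{Gig11,Len26} for $p=2$ on manifolds. For Brenier's theorem in Hilbert spaces under the DC condition, see \cite{PS25}. The connection between convex functions and DC surfaces is due to Zaj\'i\v{c}ek \cite{Zaj79}. From \cite{Aus25} we take the description by a field of subspaces, and the truncation of potentials to compact targets.

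The proof in \cite{Aus25} rests on the metric scalar product and on the horizontal convexity of the cone. The first is specific to $p=2$, and the second turns out to fail for $p<2$. We work instead with subgradients of semiconvex functions, which form a convex cone whatever the cost. Its closure is found by the Hahn--Banach theorem, and each of its elements is then realized by optimal plans at small scale.

\medskip
Section \ref{sec:prelim} sets the notation. Section \ref{sec:sub} studies subgradients and constructs $N$. The tangent cone is computed in Section \ref{sec:p} for $p>1$, and in Section \ref{sec:one} for $p=1$. Section \ref{sec:prop} draws the consequences, and an Appendix contains the proofs of some auxiliary facts.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The base space.}
Throughout, $\Omega$ is either a separable real Hilbert space with a fixed orthonormal basis $(e_i)$, or a smooth complete connected Riemannian manifold of finite dimension, without boundary. It is not a point, and its distance is $\dd$. In the first case $\exp_xv=x+v$. A vector $v\in\T_x\Omega$ is \emph{minimizing} if $\dd(x,\exp_xv)=|v|$. For every compact $K$ there are $C,r>0$ such that vectors $a,z\in\T_x\Omega$ of length at most $r$, with $x\in K$, are minimizing and satisfy (see the Appendix)
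\begin{equation}\label{eq:dist}
\dd(\exp_xa,\exp_xz)\ge(1-C|z|^2)\,|a-z|.
\end{equation}
A \emph{cut-off} around $K$ is a smooth $\chi:\Omega\to[0,1]$ equal to $1$ near $K$, with bounded support and bounded first and second derivatives. Its support can be taken in any neighbourhood of $K$. Measurability is understood after completion. We use freely that a correspondence with Borel graph and nonempty closed values has a sequence of measurable selections with dense values \cite[Chapter III]{CV77}.

\paragraph{Measure fields.}
Fix $p\in[1,\infty)$ and $\mu\in\Psp_p(\Omega)$. A \emph{measure field} is a probability measure $\xi=\int\xi_x\,d\mu(x)$ on $\T\Omega$ with first marginal $\mu$ and $\int|v|^pd\xi<\infty$. It is \emph{centred} if almost every $\xi_x$ has barycenter $0$. Measure fields form a separable metric space for
\[
W_\mu^p(\xi,\zeta):=\int W_p^p(\xi_x,\zeta_x)\,d\mu(x).
\]
We call $\xi$ \emph{optimal} if $\int|v|^pd\xi=W_p^p(\mu,\exp_\#\xi)$, that is, if $\xi$-almost every $v$ is minimizing and the law of $(x,\exp_xv)$ is an optimal plan. With $\lambda\cdot\xi$ the image of $\xi$ by $v\mapsto\lambda v$, the geometric tangent cone is
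\[
\Tan^p_\mu:=\overline{\{\lambda\cdot\xi\ |\ \lambda\ge0,\ \xi\text{ optimal}\}}^{\,W_\mu}.
\]
For $p=2$ this is the cone of \cite{AGS05,Gig11,Aus25}.

Let $m:=\mu\otimes\mathcal L_{[0,1]}$. A \emph{random field} is a measurable map $(x,t)\mapsto v(x,t)\in\T_x\Omega$, and we write $\bar v(x):=\int_0^1v(x,t)\,dt$. Every measure field is the law under $m$ of a random field, and the $W_\mu$ distance between two laws is at most $\|v-v'\|_{L^p_m}$. For $p>1$ we set $q:=p/(p-1)$ and call $j(v):=|v|^{p-2}v$ the \emph{momentum} of $v$. The map $j:L^p_m\to L^q_m$ is a homeomorphism, uniformly continuous on bounded sets.

\paragraph{Semiconvex functions.}
Let $\Sc$ be the set of Lipschitz functions $u$ such that $u+C|\cdot|^2$ is convex for some $C$. On a manifold, this is required in a chart around each point. The subdifferential $\partial u(x)\subset\T_x\Omega$ is nonempty, closed and convex, and its graph is closed. For every compact $K$ there are $C,r>0$ such that
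\begin{equation}\label{eq:semi}
u(\exp_xz)\ge u(x)+\ps wz-C|z|^2\qquad\text{for }x\in K,\ w\in\partial u(x),\ |z|\le r.
\end{equation}
The set $\Sc$ is a convex cone, stable under maxima and under multiplication by $\chi$ and $1-\chi$ for a cut-off $\chi$, with the usual sum and product rules. A \emph{random selection} of $\partial u$ is a random field with $g(x,t)\in\partial u(x)$ almost everywhere, and a \emph{selection} is one that does not depend on $t$.

Let $Y$ be compact, $\psi\in\mathcal C(Y)$ and $M\in\R$. Let $\ell$ be nondecreasing and unbounded, with $\ell(\sqrt{\cdot})$ smooth on $[0,\infty)$. The functions $\dd^2(\cdot,y)$, $y\in Y$, are uniformly semiconcave on bounded sets, so that
\begin{equation}\label{eq:env}
u:=\max\Big\{M,\ \max_{y\in Y}\ \psi(y)-\ell(\dd(\cdot,y))\Big\}\in\Sc.
\end{equation}
If the value $u(x)$ is attained at $y=\exp_xv$ with $v$ minimizing, then $\ell'(|v|)v/|v|\in\partial u(x)$; this vector is $0$ if $v=0$. We will mostly take $\ell=\ell_n$, where
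\[
\ell_n(r)=r^p/p\quad\text{for }r\ge1/n,\qquad\ell_n'(r)=\beta(nr)\,r^{p-1},
\]
and $\beta$ is smooth, $[0,1]$-valued, null near $0$ and equal to $1$ on $[1,\infty)$. Note that $0\le\ell_n(r)-r^p/p\le n^{-p}$.

\paragraph{Gradients.}
Let $\Tc\subset\Sc$ be the space of smooth Lipschitz functions; in the Hilbert case, they are required to depend on finitely many coordinates and to have bounded Hessian. For $q\in(1,\infty)$ and $R\in(0,\infty]$, set
\[
G^q_\mu:=\overline{\{\nabla\varphi\ |\ \varphi\in\Tc\}}^{\,L^q_\mu},\qquad
G^{\infty,R}_\mu:=\overline{\{\nabla\varphi\ |\ \varphi\in\Tc,\ |\nabla\varphi|\le1,\ |\varphi|\le R\}}^{\,L^2_\mu}.
\]
The next three lemmata are proved in the Appendix.

\begin{lem}[Smoothing]\label{lem:smooth}
For $u\in\Sc$, some selection of $\partial u$ belongs to $G^q_\mu$. If $u$ is $1$-Lipschitz and $|u|\le R$, some selection belongs to $G^{\infty,R}_\mu$.
\end{lem}

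\begin{lem}[Tails]\label{lem:tail}
For $Y$ compact, let $\rho_Y(x):=1+\max_{y\in Y}\dd(x,y)$. Given $\pi\in\Psp_p(\Omega\times\Omega)$ and $\eps>0$, every compact set is contained in a compact $Y$ such that $\int_{y\notin Y}\rho_Y(x)^p\,d\pi(x,y)<\eps$.
\end{lem}

\begin{lem}[Sawtooth]\label{lem:saw}
Let $f:\Omega\to\R$ be Borel and $\kappa\in(0,1)$. There are a smooth periodic $s:\R\to\R$ with $\sup|s|$ as small as desired, and a closed set $J\subset\R$, such that $|s'|\le4/\kappa$, $s'=1$ near $J$, and $\mu(\{f\notin J\})\le\kappa$.
\end{lem}

\section{The closed cone of subgradients}\label{sec:sub}

No transport plan appears in this section, and the moments of $\mu$ play no role.

\subsection{The normal section}

\begin{prop}\label{prop:N}
There is a measurable family of closed subspaces $N(x)\subset\T_x\Omega$, unique up to $\mu$-null sets, such that
\begin{enumerate}[label=\alph*)]
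\item for every $u\in\Sc$, one has $\partial u(x)-\partial u(x)\subset N(x)$ for $\mu$-almost every $x$;
\item $N(x)$ is the closed span of $(g_n(x)-g_n'(x))_{n\in\N}$, where $g_n,g_n'$ are selections of $\partial u_n$ for some $u_n\in\Sc$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(e_i(x))$ be a measurable orthonormal frame, and let $P_N$ denote the orthogonal projection on $N$. Among families of the form b), maximize $\sum_i2^{-i}\int|P_{N(x)}e_i(x)|^2d\mu$. The supremum is attained, since countably many such families can be merged into one. Adding a further pair of selections changes a maximizer only on a null set. Taking the pairs in a dense sequence of selections of $\partial u$ gives a). If two families satisfy a) and b), each contains the other almost everywhere.
\end{proof}

We write $D:=N^\perp$. By uniqueness, the same $N$ serves for every measure that is absolutely continuous with respect to $\mu$. The following notion will matter only for $p<2$.

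\begin{definition}[Flat pairs]
Let $p>1$. A pair $(u,E)$, with $u\in\Sc$ and $E$ compact, is \emph{flat} if there is $C$ such that $|u(x)-u(x')|\le C\dd^p(x,x')$ for all $x,x'\in E$. It is enough to check this for $x,x'$ close to each other.
\end{definition}

\begin{lem}[Divergence-free fields]\label{lem:div}
Let $p>1$ and let $z\in L^p_\mu$ annihilate $G^q_\mu$. Then $z(x)\perp N(x)$ almost everywhere. If $(u,E)$ is flat, then $z(x)\perp\partial u(x)$ for almost every $x\in E$.
\end{lem}

\begin{proof}
The constant curve $\mu$ solves the continuity equation with velocity $z$. By the superposition principle, there is a random absolutely continuous curve $\gamma:[0,1]\to\Omega$ with $\dot\gamma=z(\gamma)$, such that each $\gamma(t)$ has law $\mu$. This is \cite[Theorem 8.2.1]{AGS05} in $\R^n$. It applies to a manifold through a proper Lipschitz embedding, obtained by adding a proper smooth Lipschitz coordinate to a Nash embedding. In the Hilbert case, it is \cite[Theorem 7.1]{AT14}, stated in $\R^\infty$; the curves are absolutely continuous in $\Omega$ because $\int_0^1|z(\gamma)|\,dt<\infty$ almost surely.

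Let $u\in\Sc$. For almost every $(\gamma,t)$, both $\gamma$ and $u\circ\gamma$ are differentiable at $t$. Applying \eqref{eq:semi} on both sides of $t$ gives
\[
(u\circ\gamma)'(t)=\ps w{z(\gamma(t))}\qquad\text{for all }w\in\partial u(\gamma(t)).
\]
Hence $z\perp\partial u-\partial u$ almost everywhere, and $z\perp N$. If $(u,E)$ is flat and $t$ is a non-isolated point of $\gamma^{-1}(E)$, the left-hand side vanishes because $p>1$. Isolated points are countable, and the second claim follows.
\end{proof}

By the Hahn--Banach theorem and Lemma \ref{lem:smooth}, it follows that $G^q_\mu$ contains
\begin{equation}\label{eq:inG}
\begin{gathered}
\text{every $L^q_\mu$ field valued in $N$,\quad every selection of $\partial u$ for $u\in\Sc$,}\\
\text{and every field $g\ind_E$, where $(u,E)$ is flat and $g$ is a selection of $\partial u$.}
\end{gathered}
\end{equation}

\begin{prop}[Density of subgradients]\label{prop:dense}
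Let $1<q<\infty$. Let $a\in L^q_m$ satisfy $\bar a\in G^q_\mu$ and $a(x,t)-\bar a(x)\in N(x)$ almost everywhere. Then $a$ is an $L^q_m$-limit of random selections of subdifferentials of functions in $\Sc$.
\end{prop}

\begin{proof}
These random selections form a convex cone $\mathcal A$. If $a\notin\overline{\mathcal A}$, there is $z$ in the dual of $L^q_m$ with $\int\ps zg\,dm\le0$ for all $g\in\mathcal A$, and $\int\ps za\,dm>0$. Testing with $\pm\nabla\varphi$ shows that $z$ annihilates $G^q_\mu$.

Let $g,g'$ be two selections of the same $\partial u$, and let $B\subset\Omega\times[0,1]$ be measurable. Then $g+(g'-g)\ind_B\in\mathcal A$, and $g\in G^q_\mu$ by \eqref{eq:inG}. Therefore $\int_B\ps z{g'-g}\,dm\le0$. Since $B$ is arbitrary and $g,g'$ can be exchanged, $\ps z{g'-g}=0$ almost everywhere. Thus $z(x,t)\perp N(x)$, and $\int\ps za\,dm=\int\ps z{\bar a}\,dm=0$, a contradiction.
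\end{proof}

\subsection{Decomposition according to the codimension}

In a Hilbert space, let $I$ be a set of $k$ indices and write $x=(x_I,\hat x)$. A \emph{DC surface of codimension $k$} is a set
\[
\Sigma=\{x\ |\ x_i=\alpha_i(\hat x)-\beta_i(\hat x)\text{ for }i\in I\},
\]
with $\alpha_i,\beta_i$ convex and Lipschitz. Its \emph{normals} at $x$ are the vectors $e_i-a+b$ with $a\in\partial\alpha_i(\hat x)$ and $b\in\partial\beta_i(\hat x)$. On a manifold, DC surfaces are the preimages of such sets by charts, and the normals are read as covectors. In $\R^d$, they have the same countable unions as the DC$_{d-k}$ sets of \cite{Aus25}.

\begin{theorem}\label{thm:decomp}
For $k\in\N\cup\{\infty\}$, let $\mu_k$ be the restriction of $\mu$ to $\{\dim N=k\}$.
\begin{enumerate}[label=\alph*)]
\item Let $\Sigma$ be a DC surface of codimension $k$. At $\mu$-almost every $x\in\Sigma$, the space $N(x)$ contains the normals to $\Sigma$, and $\dim N(x)\ge k$. At $\mu_k$-almost every $x\in\Sigma$, the functions $\alpha_i,\beta_i$ are Gateaux differentiable, and $N(x)$ is the $k$-dimensional normal space to $\Sigma$.
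\item For $k<\infty$, the set $\{\dim N\ge k\}$ is covered by countably many DC surfaces of codimension $k$. Moreover, $N(x)$ is almost everywhere the closed span of the normals at $x$ to a fixed countable family of DC hypersurfaces.
\item $\mu=\sum_k\mu_k$ is the only decomposition in which $\mu_k$ vanishes on DC surfaces of codimension larger than $k$, and is concentrated on countably many DC surfaces of codimension $l$ for every finite $l\le k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The constructions are those of \cite{Zaj79}. After multiplication by a cut-off, a Lipschitz convex function in a chart belongs to $\Sc$. Conversely, a function of $\Sc$ is locally a Lipschitz convex function minus a quadratic one. It is thus enough to argue with Lipschitz convex functions in linear coordinates.

At a point of $\Sigma$, the function $\max(x_i+\beta_i(\hat x),\alpha_i(\hat x))$ has the subgradients $e_i+b$ and $a$. Hence $N$ contains the normals almost everywhere on $\Sigma$, and the projection $N(x)\to\R^I$ is onto. If $\dim N(x)=k$, it is also injective, so that $\partial\alpha_i(\hat x)$ and $\partial\beta_i(\hat x)$ are singletons. This proves a).

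For $f$ Lipschitz convex and $\lambda\in\R^I$, let $f_\lambda(\hat x):=\inf_{y\in\R^I}f(y,\hat x)-\ps\lambda y$. If $(\lambda,\hat w)\in\partial f(x)$, the infimum is attained at $y=x_I$, the function $f_\lambda$ is Lipschitz convex, and $\hat w\in\partial f_\lambda(\hat x)$. Assume $\dim\partial f(x)\ge k$. For some $I$ of cardinality $k$, the projection of $\partial f(x)$ on $\R^I$ has nonempty interior. It thus contains rational points $\lambda$ and $\lambda+re_i$, $i\in I$, with $r>0$, and
\begin{equation}\label{eq:zaj}
r\,x_i=f_\lambda(\hat x)-f_{\lambda+re_i}(\hat x)\qquad\text{for }i\in I.
\end{equation}
This places $x$ on one of countably many DC surfaces of codimension $k$. If $\dim N(x)\ge k$, then $\dim\partial(u_0+\dots+u_n)(x)\ge k$ for some $n$, with the functions of Proposition \ref{prop:N}. The first claim of b) follows. For the second, let $w\ne w'$ belong to $\partial f(x)$. Shrinking the segment $[w,w']$ and exchanging its ends if needed, we may assume that $w_i=\lambda$ and $w_i'=\lambda+r$ are rational for some $i$, with $r>0$. Then $(w'-w)/r$ is a normal to the hypersurface \eqref{eq:zaj} with $I=\{i\}$. Together with a), this proves b).

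By a) and b), the measures $\mu_k$ have the properties in c), and the $k$-th term of any such decomposition is concentrated on $\{\dim N=k\}$.
\end{proof}

\section{Tangent measure fields for $p>1$}\label{sec:p}

\begin{theorem}\label{thm:p}
Let $1<p<\infty$. There is a sequence of flat pairs $(u_n,E_n)$, depending only on $\mu$ and $p$, with the following property. Let $\xi$ be a measure field and $\eta_x:=j_\#\xi_x$. Then $\xi\in\Tan^p_\mu$ if and only if $x\mapsto\int w\,d\eta_x(w)$ belongs to $G^q_\mu$ and, for $\mu$-almost every $x$, one of the following holds:
\begin{enumerate}
\item[\rm(C)] $\eta_x$ is concentrated on a coset of $N(x)$;
\item[\rm(F)] $\displaystyle\inf_{n\,:\,x\in E_n}\int\dist^q\big(w,\{0\}\cup\partial u_n(x)\big)\,d\eta_x(w)=0$.
\end{enumerate}
These conditions are sufficient for any sequence of flat pairs. If $p\ge2$, then {\rm(F)} implies {\rm(C)} almost everywhere, and can be omitted.
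\end{theorem}

The last claim is proved as follows. Let $p\ge2$ and let $(u,E)$ be flat, so that $|u(x)-u(x')|\le C\dd^2(x,x')$ on $E$. By \eqref{eq:env}, the function
\[
\max\Big\{u,\ \min_Eu,\ \max_{y\in E}u(y)-C\dd^2(\cdot,y)\Big\}
\]
belongs to $\Sc$. It equals $u$ on $E$, and its subdifferential at $x\in E$ contains $\{0\}\cup\partial u(x)$. Hence $\partial u(x)\subset N(x)$ almost everywhere on $E$, and (F) forces $\eta_x(N(x))=1$.

\subsection{The conditions are necessary}

\begin{lem}\label{lem:nec}
Every optimal $\xi$ satisfies the conditions of Theorem \ref{thm:p} for some sequence of flat pairs.
\end{lem}

\begin{proof}
Let $\pi$ be the law of $(x,y)$ with $y=\exp_xv$, and let $c:=\dd^p/p$. By \cite[Theorem 5.10]{Vil09}, there is a Borel function $\psi:\Omega\to\R\cup\{-\infty\}$ such that for $\pi$-almost every $(x,y)$, the value $\psi(y)$ is finite and $y$ maximizes $\psi-c(x,\cdot)$. By Lemma \ref{lem:tail} and Lusin's theorem, there are compact sets $Y_k$ on which $\psi$ is finite and continuous, with $\int_{y\notin Y_k}\rho_{Y_k}^p\,d\pi\le2^{-k}$. In particular, for $\pi$-almost every $(x,y)$, the point $y$ lies in $Y_k$ for all large $k$. Define
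\[
F_k:=\max_{y\in Y_k}\psi(y)-c(\cdot,y),\qquad
u_{k,n}:=\max\Big\{-n,\ \max_{y\in Y_k}\psi(y)-\ell_n(\dd(\cdot,y))\Big\},
\]
and $E_{k,n}:=\{x\in Y_k\ |\ \psi(x)=F_k(x)=u_{k,n}(x)\}$. For $x,x'\in E_{k,n}$ one has $\psi(x)=F_k(x)\ge\psi(x')-c(x,x')$, so that $(u_{k,n},E_{k,n})$ is flat. The subgradients of $u_{k,n}$ at $x$ have norm at most $\rho_{Y_k}(x)^{p-1}$. We use two observations.
\begin{enumerate}[label=(\arabic*)]
\item If $F_k(x)$ is attained at $\exp_xv$, with $v\ne0$ minimizing, then for large $n$ one has $u_{k,n}(x)=F_k(x)$ and $j(v)\in\partial u_{k,n}(x)$. If $F_k(x)$ is also attained at $x$, then $x\in E_{k,n}$ for large $n$.
\item If $F_k(x)$ is attained only at $x$, then $\partial u_{k,n}(x)$ shrinks to $\{0\}$ as $n\to\infty$. Indeed, fix $r>0$. For large $n$, only the points $y$ with $\dd(x,y)<r$ contribute to $u_{k,n}$ near $x$, so that $u_{k,n}$ is $(2r)^{p-1}$-Lipschitz near $x$.
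\end{enumerate}

\step{The condition on the fibers}
By (1), for almost every $x$ and $\xi_x\otimes\xi_x$-almost every pair of nonzero vectors $v,v'$, both $j(v)$ and $j(v')$ lie in some $\partial u_{k,n}(x)$. Their difference thus lies in $N(x)$. Hence (C) holds unless $0<\xi_x(\{0\})<1$. In that case, (1) shows that $x\in E_{k,n}$ for $k$ large and $n$ large depending on $k$. By (1) and dominated convergence, the integral in (F) tends to $0$ as $n\to\infty$ and then $k\to\infty$.

\step{The condition on the barycenter}
Let $z\in L^p_\mu$ annihilate $G^q_\mu$, and let $b_{k,n}\in G^q_\mu$ be a selection of $\partial u_{k,n}$. We claim that
\[
\lim_{n\to\infty}\ps{z(x)}{b_{k,n}(x)}=\ps{z(x)}{j(v)}\qquad\text{for $\xi$-almost every $(x,v)$ with }y\in Y_k.
\]
If $v\ne0$, this follows from (1) and $z\perp N$. If $v=0$, then $F_k(x)$ is attained at $x$. Either it is attained elsewhere too, and $\ps{z(x)}{b_{k,n}(x)}=0$ for large $n$ by (1) and Lemma \ref{lem:div}, or (2) applies. Since $\int\ps z{b_{k,n}}\,d\mu=0$, dominated convergence and H\"older's inequality give
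\[
\Big|\int_{y\in Y_k}\ps z{j(v)}\,d\xi\Big|\le\int_{y\notin Y_k}|z|\,\rho_{Y_k}^{p-1}\,d\pi\le2^{-k/q}\|z\|_{L^p_\mu}.
\]
Letting $k\to\infty$ yields $\int\ps z{j(v)}\,d\xi=0$. Hence the barycenter of $\eta$ belongs to $G^q_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}, necessity]
Lemma \ref{lem:nec} extends to $\lambda\cdot\xi$, by multiplying the functions by $\lambda^{p-1}$. Choose a sequence of such fields that is dense in $\Tan^p_\mu$, and merge the corresponding flat pairs into one sequence $(u_n,E_n)$. It remains to see that the conditions define a closed set. If $\xi^k\to\xi$, the uniform continuity of $j$ gives $\int W_q^q(\eta_x^k,\eta_x)\,d\mu\to0$. So the barycenters converge in $L^q_\mu$, and along a subsequence $W_q(\eta^k_x,\eta_x)\to0$ almost everywhere. Condition (C) is closed, since it says that $P_{D(x)\#}\eta_x$ is a Dirac mass. So is (F), since the $q$-th root of each integral is a $1$-Lipschitz function of $\eta_x$.
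\end{proof}

\subsection{The conditions are sufficient}

We first turn subgradients into optimal plans. The plan is exact on a large compact set, and is completed elsewhere with velocities that stay under control.

\begin{lem}[Realization]\label{lem:real}
Let $(u,E)$ be flat, with $E=\emptyset$ if $p>2$. Let $v$ be a random field such that almost everywhere, either $j(v)\in\partial u(x)$, or $x\in E$ and $v=0$. Then the law $\xi$ of $v$ belongs to $\Tan^p_\mu$.
\end{lem}

\begin{proof}
If $p>2$, we may assume that $v\ne0$ almost everywhere. Indeed, some $\varphi\in\Tc$ has $\nabla\varphi\ne0$ $\mu$-almost everywhere: take a coordinate in the Hilbert case, and a generic linear form in a Nash embedding otherwise. Then $j(v)+\eps\nabla\varphi\in\partial(u+\eps\varphi)$ is almost everywhere nonzero for all but countably many $\eps$, and $\Tan^p_\mu$ is closed.

Let $L$ be the Lipschitz constant of $u$. The constants $M_i$ below depend only on $L$ and $p$. One has $|v|\le M_0:=L^{1/(p-1)}$. Choose $M_1\ge M_0$ such that $(r-M_0)^p/p\ge Lr+M_0^p/p$ for $r\ge M_1$. Fix $\eps>0$. Choose a compact $S\subset\T\Omega$ with $\xi(S)\ge1-\eps$, made of pairs that satisfy the assumption, with $v\neq0$ if $p>2$. Let $K$ be its projection on $\Omega$. Choosing $S$ separately over $E$ and over $E^c$, we may assume that $K\setminus E$ is compact. Set $c_h:=\dd^p/(p\,h^{p-1})$.

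\step{Exact optimality on $S$}
We claim that for $h$ small enough, all $(x,v)\in S$ and $y:=\exp_x(hv)$ satisfy
\begin{equation}\label{eq:exact}
u(x)+c_h(x,y)\le u(x')+c_h(x',y)\qquad\text{for all }x'\in K.
\end{equation}
For small $h$, the vector $hv$ is minimizing and $c_h(x,y)=h|v|^p/p$. Write $x'=\exp_x(h\zeta)$ with $h\zeta$ minimizing. If $|\zeta|\ge M_1$, then \eqref{eq:exact} follows from the choice of $M_1$. Let now $|\zeta|\le M_1$. If $x\in E$ and $v=0$, then $x'\in E$ for small $h$, and \eqref{eq:exact} follows from flatness as soon as $Cp\,h^{p-1}\le1$.

Assume finally that $j(v)\in\partial u(x)$. The Hessian of $|w|^p/p$ is at least $\min(1,p-1)|w|^{p-2}$. Since $v,\zeta$ are bounded, and $v$ is bounded away from $0$ if $p>2$, there is $c_0>0$ independent of $h$ such that
\[
|v-\zeta|^p/p\ge|v|^p/p-\ps{j(v)}\zeta+c_0|\zeta|^2.
\]
By \eqref{eq:dist} and \eqref{eq:semi},
\[
c_h(x',y)\ge h|v-\zeta|^p/p-Ch^3|\zeta|^2,\qquad u(x')\ge u(x)+h\ps{j(v)}\zeta-Ch^2|\zeta|^2.
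\]
Adding these inequalities gives \eqref{eq:exact} when $C(h+h^2)\le c_0$.

\step{Completion of the plan}
Fix such an $h$. Let $M_2:=LM_0+M_0^p/p$ and
\[
\psi(y):=\min\Big\{u(y)+M_2h,\ \min_{x'\in K}u(x')+c_h(x',y)\Big\}.
\]
This function is continuous. It satisfies $|\psi-u|\le M_2h$, because $r^p/p-Lr\ge-LM_0$. For $(x,v)\in S$ and $y=\exp_x(hv)$, one has $u(x)+c_h(x,y)\le u(y)+M_2h$, so \eqref{eq:exact} gives $\psi(y)=u(x)+c_h(x,y)$. Since $\psi-c_h(x,\cdot)\le u(x)$ everywhere, $y$ maximizes $\psi-c_h(x,\cdot)$.

By Lemma \ref{lem:tail} applied to the diagonal plan, there is a compact $Y$ containing all these points $y$, with $\int_{Y^c}\rho_Y^p\,d\mu\le\eps h^p$. Select $v'(x)$ measurably, such that $hv'(x)$ is minimizing and $\exp_x(hv'(x))$ maximizes $\psi-c_h(x,\cdot)$ over $Y$. If $x\in Y$, comparing with the competitor $x$ gives $|v'|^p/p\le L|v'|+2M_2$, hence $|v'|\le M_3$. Otherwise $|v'|\le\rho_Y/h$.

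Let $\tilde v:=v$ where $(x,v(x,t))\in S$, and $\tilde v:=v'(x)$ elsewhere. Then $\exp_x(h\tilde v)$ maximizes $\psi-c_h(x,\cdot)$ over $Y$ almost everywhere, and $\psi$ is bounded on $Y$. Therefore the law of $h\tilde v$ is optimal. Since $\|\tilde v-v\|_{L^p_m}\le(M_0+M_3+1)\eps^{1/p}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}, sufficiency]
Let $v$ be a random field with law $\xi$, and $a:=j(v)$. All norms are those of $L^q_m$. It is enough to approximate $a$ by momenta of fields as in Lemma \ref{lem:real}. If (C) holds almost everywhere, this is Proposition \ref{prop:dense}, with $E=\emptyset$. This settles the case $p\ge2$.

Let $p<2$, and let $B$ be the set where (C) fails. By (F) and Lemma \ref{lem:div}, any $z$ that annihilates $G^q_\mu$ is orthogonal to $a(x,t)$ for almost every $(x,t)$ with $x\in B$. Hence $\bar a\ind_B\in G^q_\mu$, and Proposition \ref{prop:dense} applies to $a\ind_{B^c}$.

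\step{Gluing the potentials}
Fix $\eps>0$. By (F), there are finitely many flat pairs $(f_i,K_i)$, $i\ge1$, with disjoint sets $K_i\subset B$ of union $K$, such that
\[
\|a\ind_{B\setminus K}\|\le\eps,\qquad\int_0^1\dist^q\big(a(x,t),\{0\}\cup\partial f_i(x)\big)\,dt\le\eps^q\quad\text{for }x\in K_i.
\]
Let $g_i$ be a selection of $\partial f_i$. By \eqref{eq:inG}, $g_K:=\sum g_i\ind_{K_i}\in G^q_\mu$. Choose $\kappa\in(0,1)$ such that $\|(g_K-a)\ind_A\|\le\eps$ whenever $\mu(A)\le\kappa$. Then choose $f_0\in\Sc$ and a random selection $g$ of $\partial f_0$ with $\|g-a\ind_{B^c}\|\le\kappa\eps$. In particular $\|g\ind_K\|\le\kappa\eps$. Take cut-offs $\chi_i$ around $K_i$, with disjoint supports, such that $\chi:=\sum\chi_i$ satisfies $\|\chi g\|\le2\eps$. Set
\[
f:=(1-\chi)f_0+\sum_{i\ge1}\chi_if_i\in\Sc,\qquad g':=(1-\chi)g+\sum_{i\ge1}\big(\chi_ig_i+(f_i-f_0)\nabla\chi_i\big).
\]
Then $g'$ is a random selection of $\partial f$. By \eqref{eq:inG}, the field $b:=\overline{g'}-\bar g-g_K$ belongs to $G^q_\mu$. It equals $-\bar g$ on $K$, so that $\|b\ind_K\|\le\kappa\eps$, and
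\begin{equation}\label{eq:glue}
g'-b=g-\chi(g-\bar g)+g_K.
\end{equation}

\step{Removing $b$ without losing flatness}
Choose $\varphi_0\in\Tc$ with $\|\nabla\varphi_0-b\|\le\kappa\eps$, and a cut-off $\chi_0$ around $K$ with $\|\chi_0\nabla\varphi_0\|\le3\kappa\eps$. Let $s,J$ be given by Lemma \ref{lem:saw} for $\varphi_0$ and $\kappa$, with $\sup|s|\cdot\sup|\nabla\chi_0|\le\eps$. The function $\varphi:=\varphi_0-\chi_0\,s\circ\varphi_0$ satisfies $\pm\varphi\in\Sc$ and $\|\nabla\varphi-b\|\le14\eps$. It is locally constant near the compact set $E:=K\cap\varphi_0^{-1}(J)$, and $\mu(K\setminus E)\le\kappa$.

Let $u:=f-\varphi$. Near $E\cap K_i$, the difference $u-f_i$ is locally constant. Hence $(u,E)$ is flat, and $\partial u=\partial f_i$ on $E\cap K_i$. On $E$, let $a'$ be a measurable nearest point to $a$ in $\{0\}\cup\partial u(x)$. Outside $E$, let $a':=g'-\nabla\varphi\in\partial u(x)$. There, by \eqref{eq:glue},
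\[
a'-a=(b-\nabla\varphi)+(g-a\ind_{B^c})-\chi(g-\bar g)+(g_K-a)\ind_{K\setminus E}-a\ind_{B\setminus K}.
\]
Altogether $\|a'-a\|\le22\eps$, and Lemma \ref{lem:real} applies to $j^{-1}(a')$.
\end{proof}

\section{Tangent measure fields for $p=1$}\label{sec:one}

We treat at once the distances $\min(\dd,2R)$, for $R\in(0,\infty]$. Call $\xi$ \emph{$R$-optimal} if $\int|v|\,d\xi$ equals the Wasserstein distance between $\mu$ and $\exp_\#\xi$ for this cost. By Kantorovich--Rubinstein duality, this means that some $1$-Lipschitz $\psi$ with $|\psi|\le R$ satisfies
\begin{equation}\label{eq:KR}
\psi(\exp_xv)-\psi(x)=|v|\qquad\xi\text{-almost everywhere}.
\end{equation}
Let $\Tan^{1,R}_\mu$ be the $W_\mu$-closure of the nonnegative multiples of $R$-optimal fields, so that $\Tan^{1,\infty}_\mu=\Tan^1_\mu$.

\begin{theorem}\label{thm:one}
A measure field $\xi$ belongs to $\Tan^{1,R}_\mu$ if and only if there is $b\in G^{\infty,R}_\mu$ such that $v/|v|\in b(x)+N(x)$ for $\xi$-almost every $(x,v)$ with $v\ne0$.
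\end{theorem}

\begin{proof}[Proof of necessity]
Consider
\[
\Lambda(\xi):=\min_{b\in G^{\infty,R}_\mu}\int\big|P_{D(x)}\big(v-|v|\,b(x)\big)\big|\,d\xi.
\]
The minimum exists, since the integral is convex and continuous in $b$, and $G^{\infty,R}_\mu$ is convex and weakly compact in $L^2_\mu$. The condition of the theorem reads $\Lambda(\xi)=0$. As $\Lambda$ is positively homogeneous and $2$-Lipschitz for $W_\mu$, we may assume \eqref{eq:KR}.

Let $Y_n$ be increasing compact sets whose union carries $\exp_\#\xi$. Define $u_n$ by \eqref{eq:env} with $\psi$, $Y_n$ and $\ell_n$, taking $M=-R$ if $R<\infty$ and $M=-n$ otherwise. Then $u_n$ is $1$-Lipschitz and $|u_n|\le R$, so $\partial u_n$ has a selection $b_n\in G^{\infty,R}_\mu$. For almost every $(x,v)$ with $v\ne0$ and all large $n$, the value $u_n(x)=\psi(x)$ is attained at $\exp_xv$. Hence $v/|v|\in\partial u_n(x)\subset b_n(x)+N(x)$. By dominated convergence, $\Lambda(\xi)=0$.
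\end{proof}

The converse does not follow from Lemma \ref{lem:real}, because the cost is affine along rays and only subgradients of norm exactly one can move mass. We build the rays in two ways, according to whether the direction has a normal component.

\begin{proof}[Proof of sufficiency]
Let $v$ be a random field with law $\xi$, and $e:=v/|v|$ on $Z:=\{v\ne0\}$. Fix $\eps\in(0,1/4)$. To \emph{discard} means to remove from $Z$ a set of measure $O(\eps)$. After discarding finitely many times, we will find $h>0$, a field of unit vectors $e'$ on $Z$ with $|e'-e|\le3\eps$, and a $1$-Lipschitz $U$ with $|U|\le R$, such that on $Z$,
\begin{equation}\label{eq:ray}
U(\exp_x(\sigma e'))=U(x)+\sigma\qquad\text{for }0\le\sigma\le\eps h.
\end{equation}
This is enough. Indeed, let $v':=\min(|v|,1/\eps)\,e'\ind_Z$. The law of $\eps^2hv'$ is $R$-optimal by \eqref{eq:KR}, and $v'\to v$ in $L^1_m$ as $\eps\to0$.

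\step{A potential on a compact set}
Let $A_0:=\{|P_Db|=1\}$ and $A_1:=A_0^c$. Since $P_De=P_Db$ and $|b|\le1$, one has $e=b$ over $A_0$, and $P_Ne\ne0$ over $A_1$. Over $A_1$, set $e^\pm:=e\pm\eps P_Ne$. After discarding, $|e^-|\le1-2\delta$ and $|e^+|\ge1+2\delta$ for some $\delta\in(0,\eps^3)$. Choose $\varphi\in\Tc$ and $\theta\in(0,1/2)$ such that $|\nabla\varphi|\le1-2\theta$ and $|\varphi|\le(1-2\theta)R$, with $|\nabla\varphi-b|<\delta$ outside a set of measure $\eps$.

The three random fields $0$ and $e^\pm-b$, extended by $0$ where undefined, are bounded and valued in $N$. Concatenate them in the variable $t$ and apply Proposition \ref{prop:dense} with $q=2$. After discarding, we obtain $f\in\Sc$ and compact sets $K_i\subset A_i$ such that $Z$ lies over $K:=K_0\cup K_1$, and
\begin{itemize}[label=$-$]
\item for $x\in K$, $|\nabla\varphi(x)-b(x)|<\delta$, and $\partial f(x)$ contains a vector of norm at most $\theta\eps/8$;
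\item over $K_1$, there are random selections $g^\pm$ of $\partial f$ with $|g^\pm-(e^\pm-b)|<\delta$ on $Z$.
\end{itemize}
Over $K_1$, the vectors $\nabla\varphi+g^\pm$ are within $2\delta$ of $e^\pm$. The segment between them thus contains a unique unit vector $e'$. It satisfies $e'\in\partial(\varphi+f)(x)$ and $|e'-e|\le\eps+2\delta$.

By \eqref{eq:semi}, there is a finite $r\in(0,\dd(K_0,K_1)]$ such that $|f(x)-f(x')|\le\theta\eps\,\dd(x,x')/4$ for $x,x'\in K$ at distance less than $r$. Apply Lemma \ref{lem:saw} to $f$, with $\kappa=\eps$ and $|s|\le\theta\min(r/2,R)$. Replace $K_1$ by $K_1\cap f^{-1}(J)$, discarding accordingly, and define
\[
u:=\varphi\ \text{ on }K_0,\qquad u:=\varphi+s\circ f\ \text{ on }K_1.
\]
Considering separately distances below and above $r$, one sees that $u$ is $(1-\theta)$-Lipschitz on $K$. Moreover $|u|\le(1-\theta)R$, and $u-\varphi-f$ is locally constant on $K_1$. From now on $h$ is small, depending on all these choices.

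\step{Rays from $K_1$}
We claim that on $Z$ over $K_1$, the point $y:=\exp_x(he')$ satisfies
\begin{equation}\label{eq:K1}
u(x)+h\le u(x')+\dd(x',y)\qquad\text{for all }x'\in K.
\end{equation}
Write $x'=\exp_x(h\zeta)$ with $h\zeta$ minimizing. If $|\zeta|\ge2/\theta$, the right-hand side is at least $u(x)+\theta h|\zeta|-h$, as required. Otherwise $x'\in K_1$. With $\zeta_1:=\ps{e'}\zeta$, \eqref{eq:semi} and \eqref{eq:dist} give
\[
u(x')-u(x)\ge h\max\big\{\zeta_1-Ch|\zeta|^2,\ -(1-\theta)|\zeta|\big\},\qquad\dd(x',y)\ge h|e'-\zeta|-Ch^3|\zeta|^2.
\]
The first inequality and the Lipschitz bound on $u$ imply $\zeta_1\le(1-\theta/2)|\zeta|$. If $\zeta_1\le-(1-\theta/2)|\zeta|$, then $|e'-\zeta|\ge1+(1-\theta/2)|\zeta|$, and the second term of the maximum yields \eqref{eq:K1}. If not, then $|\zeta|^2-\zeta_1^2\ge\theta|\zeta|^2/2$, so that
\[
|e'-\zeta|-(1-\zeta_1)\ge\frac{|\zeta|^2-\zeta_1^2}{2|e'-\zeta|}\ge\frac{\theta}{4(1+2/\theta)}\,|\zeta|^2,
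\]
and the first term of the maximum yields \eqref{eq:K1}.

\step{Rays from $K_0$}
By averaging, there is $\tau$ such that the open set $\{\dist(\varphi,\tau+h\mathbb Z)<\eps h\}$ has measure at most $2\eps$. Remove it from $K_0$, discarding accordingly. On $K_0$ one has $|\nabla\varphi|>1-\delta$. Hence $\varphi$ increases at rate at least $1-\delta$ along the geodesic of length $2h$ issued from $x\in K_0$ in the direction $\nabla\varphi(x)$. Let $Y$ be the compact set of points of these geodesics at which $\varphi\in\tau+h\mathbb Z$. Each geodesic meets $Y$, so that
\[
U_0:=\max_{y\in Y}\varphi(y)-\dd(\cdot,y)\quad\text{satisfies}\quad\varphi-2\delta h\le U_0\le\varphi\quad\text{on }K_0.
\]
For $x\in K_0$, select measurably a maximizer $y=\exp_x(\sigma e')$, with $|e'|=1$ and $\sigma=\dd(x,y)$. Then $\varphi(y)-\varphi(x)\ge\sigma-2\delta h$. Since $\varphi$ is $(1-2\theta)$-Lipschitz and $\varphi(y)\in\tau+h\mathbb Z$, one has $\eps h\le\sigma\le\delta h/\theta$. Dividing by $\sigma$,
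\[
\ps{\nabla\varphi(x)}{e'}\ge1-2\delta/\eps-C\sigma\ge1-3\eps^2.
\]
Therefore $|e'-e|\le\sqrt6\,\eps+\delta\le3\eps$.

\step{Conclusion}
Let $U_1:=\sup\,[u(x)+h-\dd(\cdot,\exp_x(he'))]$, the supremum being over the points of $Z$ above $K_1$. Let $U:=\max(U_0,U_1)$, omitting a term if its index set is empty. By \eqref{eq:K1}, $U_1(x)=u(x)$ at these points. Each $y$ used in $U_i$ is within $2h$ of a point of $K_i$, and $u$ is $(1-\theta)$-Lipschitz. Hence $U_i\le u+4h-\theta r$ on $K_{1-i}$. For $6h\le\theta r$, it follows that $U(x)=U_i(x)$ on $Z$ over $K_i$.

Thus the maximum defining $U(x)$ is attained at a point $\exp_x(\sigma e')$ at distance $\sigma\ge\eps h$ from $x$. As $U$ is $1$-Lipschitz, this gives \eqref{eq:ray}. On the segments in \eqref{eq:ray}, $|U|\le(1-\theta)R+3h\le R$, so we may truncate $U$ at $\pm R$.
\end{proof}

\section{Properties of the tangent cones}\label{sec:prop}

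\subsection{Centred fields}

\begin{theorem}\label{thm:centred}
Let $1\le p<\infty$. A centred measure field belongs to $\Tan^p_\mu$ if and only if it is concentrated on the graph of $N$.
\end{theorem}

\begin{proof}
A field concentrated on the graph of $N$ is tangent by Theorem \ref{thm:p} and \eqref{eq:inG} if $p>1$, and by Theorem \ref{thm:one} with $b=0$ if $p=1$.

Conversely, let $\xi$ be tangent. For almost every $x$, the projection $P_D(|v|^{p-2}v)$ takes a single value $\beta$ for $\xi_x$-almost every $v\ne0$. This is clear for $p=1$, and under (C). Under (F), any two nonzero points of the support of $\eta_x$ are arbitrarily close to the same set $\partial u_n(x)$, so they differ by an element of $N(x)$. If $\xi$ is centred, then
\[
0=\int\ps v\beta\,d\xi_x=|\beta|^2\int_{v\ne0}|v|^{2-p}\,d\xi_x.
\]
Hence $\beta=0$ or $\xi_x=\delta_0$, and in both cases $\xi_x(N(x))=1$.
\end{proof}

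Since $N$ is unchanged by restriction of $\mu$, the centred cone splits along the decomposition $\mu=\sum\mu_k$, as in \cite{Aus25}. Here are two illustrations.
\begin{enumerate}[label=\emph{Example \Alph*.},leftmargin=0em,itemindent=5.5em]
\item For $p=2$, Theorem \ref{thm:p} shows that $\xi\mapsto\big(\int P_Dv\,d\xi_x,\ P_{N\#}\xi_x\big)_x$ is an isometry from $\Tan^2_\mu$ onto the product of the Hilbert space $P_DG^2_\mu$ with the space of square-integrable families of measures in $\Psp_2(N(x))$. This extends the formula of \cite{Lot17} to every measure.
\item In an infinite-dimensional Hilbert space, let $\mu$ be the law of $\sum\pm2^{-i}e_i$ with independent fair signs. For each $i$, it is carried by two hyperplanes normal to $e_i$. Thus $N(x)=\Omega$ and every measure field is tangent, for every $p$, although $\mu$ has no atom.
\end{enumerate}

\subsection{Transport maps and the threshold $p=2$}

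\begin{cor}\label{cor:monge}
Let $1<p<\infty$. All optimal plans from $\mu$ to measures of $\Psp_p(\Omega)$ are induced by maps if and only if $\mu$ vanishes on DC hypersurfaces and, in case $p<2$, on every set $E$ for which there is a flat pair $(u,E)$ with $0\notin\partial u(x)$ on $E$.
\end{cor}

\begin{proof}
Every optimal plan comes from an optimal field. If an optimal $\xi$ is not induced by a map, neither is the plan associated to $\frac12\cdot\xi$, since $\exp_x$ is injective on halves of minimizing vectors. Fields induced by maps form a closed set. So the property of the statement holds if and only if all tangent fields are induced by maps.

By Theorem \ref{thm:decomp}, $\mu$ vanishes on DC hypersurfaces if and only if $N=\{0\}$ almost everywhere. Under the stated conditions, (C) says that $\eta_x$ is a Dirac mass. If $p<2$, they also give $\partial u_n=\{0\}$ almost everywhere on $E_n$, so (F) says that $\eta_x=\delta_0$. Conversely, if $N\ne\{0\}$ on a set of positive measure, Theorem \ref{thm:centred} provides a tangent field that splits mass. If $(u,E)$ is as in the statement, $\mu(E)>0$ and $g$ is a selection of $\partial u$, the field with momenta $\frac12(\delta_0+\delta_{g\ind_E})$ is tangent by Theorem \ref{thm:p} and \eqref{eq:inG}, and it splits mass.
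\end{proof}

The second condition cannot be dropped for any $p<2$. The construction below is in the spirit of Whitney's functions with large sets of critical values \cite{Whi35}.

\begin{prop}\label{prop:ex}
Let $p_0\in(1,2)$. There is a compactly supported $\mu\in\Psp(\R^2)$ that vanishes on DC curves and has the following properties. If $p>p_0$, all optimal plans issued from $\mu$ are induced by maps. If $1<p\le p_0$, some are not, and $\Tan^p_\mu$ is neither invariant under $v\mapsto-v$ nor horizontally convex.
\end{prop}

\begin{proof}
Choose $\lambda\in(0,1/2)$ with $2\lambda^{p_0-1}>1$. Choose $r_n\in(0,1]$ with $r_{n+1}\le\lambda r_n$, such that $2^nr_n^{p_0-1}\to\infty$ along an infinite set $\N_1$, and $r_n\le e^{-n^2}$ along an infinite set $\N_2$. To do so, alternate long runs of ratio $\lambda$ with very small ratios. For independent fair digits $\omega_n\in\{0,1\}$, let
\[
X:=\sum_{n\ge1}\omega_nr_n,\qquad H:=\sum_{n\ge1}\omega_nr_n^{p_0}.
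\]
Let $\Psi$ be a primitive of the distribution function of $X$, and let $\mu$ be the law of $(X,H+\Psi(X))$. We identify its support with the set of sequences $\omega$. If $\omega,\omega'$ first differ at $n$, then
\begin{equation}\label{eq:digits}
X'-X=\pm a\,r_n,\qquad H'-H=\pm a'r_n^{p_0},\qquad a,a'\in[c_0,2],
\end{equation}
where $c_0:=(1-2\lambda)/(1-\lambda)$ and the sign is $+$ exactly when $\omega_n=0$. Call \emph{cylinder of order $n$} a set on which the first $n-1$ digits are fixed. The cylinders of order $n$ project into disjoint intervals on both axes, and $\Psi'$ oscillates by $2^{1-n}$ over each of them.

\step{DC curves are negligible}
Assume that a DC curve meets the support in a set $F$ of positive measure. By martingale convergence, for large $n$, the set $F$ has relative measure more than $1/2$ in at least $\mu(F)2^{n-2}$ cylinders of order $n$. In each of them, $F$ has two points that first differ at $n$, and two points that first differ arbitrarily late. By \eqref{eq:digits}, the slopes of these two chords differ by at least $c_0r_n^{p_0-1}/4-2^{1-n}$. The sum of these differences tends to infinity along $\N_1$. All slopes lie in $(0,1+2/c_0]$, so the same holds for their inverses. Whichever axis the curve is a graph over, its derivative has infinite variation, a contradiction. Hence $N=\{0\}$.

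\step{Flat pairs}
The function $u(x):=\Psi(x_1)-x_2$ is convex, Lipschitz and $\mathcal C^1$, and equals $-H$ on the support. By \eqref{eq:digits}, it forms a flat pair with the support for every $p\in(1,p_0]$.

Let now $(f,E)$ be any flat pair, for some $p>1$. For almost every $x\in E$ and all large $n$, some $x'\in E$ first differs from $x$ at the digit $n$. Moreover, each value of $(\omega_n,\omega_{n+1})$ occurs infinitely often along $\N_1$ and along $\N_2$. Write $w\in\partial f(x)$ as $\alpha\nabla u(x)+\beta e_1$. By flatness and \eqref{eq:semi},
\[
\ps w{x'-x}=\beta(X'-X)-\alpha(H'-H+\Delta)\le Cr_n^{\min(p,2)},
\]
where $\Delta:=\Psi(X')-\Psi(X)-\Psi'(X)(X'-X)\in[0,2^{2-n}r_n]$. Dividing by $r_n$ and using both signs in \eqref{eq:digits} gives $\beta=0$.

If $\omega_n=\omega_{n+1}=0$, then $\Psi'\ge\Psi'(X)+2^{-n-1}$ on a gap of length at least $c_0r_n$ between $X$ and $X'$. Hence $H'-H+\Delta\ge c_02^{-n-1}r_n$, and letting $n\to\infty$ in $\N_2$ gives $\alpha\ge0$. If $\omega_n=1$ and $n\in\N_1$ is large, then $H'-H+\Delta\le-c_0r_n^{p_0}/2$. This gives $\alpha\le0$ when $p>p_0$.

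\step{Conclusion}
For $p>p_0$, we have found $\partial f=\{0\}$ almost everywhere on $E$, and Corollary \ref{cor:monge} applies. For $p\le p_0$, let $v_0:=j^{-1}(\nabla u)$. The field $\frac12(\delta_0+\delta_{v_0})$ is tangent, as in the proof of that corollary. Its opposite satisfies neither (C) nor (F), since $\alpha\ge0$. The field $\delta_{-v_0/2}$ is tangent by \eqref{eq:inG}. The horizontal midpoint of these two tangent fields is $\frac12(\delta_{-v_0/4}+\delta_{v_0/4})$, which is not tangent by Theorem \ref{thm:centred}.
\end{proof}

\subsection{Relation with the decomposability bundle}

Let $\Omega=\R^d$, $p=1$, and let $V(x)$ be the decomposability bundle of $\mu$. We use three known facts.
\begin{enumerate}[label=(V\arabic*)]
\item A Lipschitz function $u$ is differentiable along $V(x)$ at $\mu$-almost every $x$ \cite[Theorem 1.1]{AM16}. We denote its gradient along $V$ by $\nabla_Vu$. Taking $u\in\Sc$ shows that $N\perp V$.
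\item If a finite vector measure has a finite measure as divergence, its density with respect to $\mu$ belongs to $V$ almost everywhere \cite[Theorem 5.10 and Proposition 2.9]{AM16}.
\item If $u_n\to u$ locally uniformly with bounded Lipschitz constants, then $\nabla_Vu_n\to\nabla_Vu$ weakly-$*$ in $L^\infty_\mu$ (\cite[Theorem 1.1]{ABM25}, after multiplication by a cut-off).
\end{enumerate}
The next lemma belongs to the circle of ideas of \cite{BCJ05,ABM25}. We include a proof because the exact bounds matter.

\begin{lem}\label{lem:GV}
A field $b$ belongs to $G^{\infty,R}_\mu$ if and only if $|b|\le1$ and $P_Vb=\nabla_Vu$ for some $1$-Lipschitz $u$ with $|u|\le R$.
\end{lem}

\begin{proof}
The direct implication follows from the Arzel\`a--Ascoli theorem and (V3). Conversely, let $z\in L^2_\mu$, and let $M$ be the supremum of $\int\ps z\cdot\,d\mu$ over $G^{\infty,R}_\mu$. We must show that $\int\ps zb\,d\mu\le M$. By the Hahn--Banach and Riesz theorems, there are a vector measure $\sigma$ and a scalar measure $\tau$, with $|\sigma|(\R^d)+|\tau|(\R^d)\le M$, such that
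\[
\int\ps z{\nabla\varphi}\,d\mu=\int\nabla\varphi\cdot d\sigma+\frac1R\int\varphi\,d\tau\qquad\text{for }\varphi\in\mathcal C_c^\infty(\R^d).
\]
The last term is absent if $R=\infty$. Write $\sigma=a\mu+\sigma_s$ with $\sigma_s\perp\mu$. By (V2) applied to $z\mu-\sigma$, the field $z-a$ is valued in $V$. Using cut-offs at infinity, the identity extends to mollifications $u_n$ of $u$. It gives $\int\ps{z-a}{\nabla u_n}\,d\mu\le|\sigma_s|(\R^d)+|\tau|(\R^d)$. By (V3), the left-hand side tends to $\int\ps{z-a}b\,d\mu$. Adding $\int\ps ab\,d\mu\le\int|a|\,d\mu$ concludes the proof.
\end{proof}

\begin{theorem}\label{thm:AM}
A measure field $\xi$ belongs to $\Tan^{1,R}_\mu$ if and only if the directions $v/|v|$ at almost every $x$ lie in a single coset of $N(x)$, and there is a $1$-Lipschitz $u$ with $|u|\le R$ such that
\[
P_{V(x)}\frac v{|v|}=\nabla_Vu(x)\qquad\text{for $\xi$-almost every $(x,v)$ with }v\ne0.
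\]
In particular, for $f\in L^1_\mu$, one has $(id,f)_\#\mu\in\bigcap_{R>0}\Tan^{1,R}_\mu$ if and only if $f(x)\perp V(x)$ almost everywhere.
\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{thm:one}, Lemma \ref{lem:GV} and $N\perp V$. For sufficiency, let $b(x)$ be the average of $v/|v|$ under $\xi_x$ conditioned on $v\ne0$, and $b(x):=\nabla_Vu(x)$ if $\xi_x=\delta_0$. Then $b\in G^{\infty,R}_\mu$ by Lemma \ref{lem:GV}, and Theorem \ref{thm:one} applies.

If $f\perp V$, one may take $u=0$ for every $R$. Conversely, assume that $P_Vf=|f|\nabla_Vu_R$ with $1$-Lipschitz functions satisfying $|u_R|\le R$. Letting $R\to0$, (V3) gives $P_Vf=0$.
\end{proof}

\begin{rem}
The two bundles play different roles. The bundle $V$ constrains the mean direction of motion for $p=1$. By Theorem \ref{thm:centred}, the centred fields see only $N$, whatever the exponent, and $N$ may be strictly smaller than $V^\perp$ \cite[Example C]{Aus25}.
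\end{rem}

\section*{Appendix}

\begin{proof}[Proof of \eqref{eq:dist}]
Only manifolds need an argument. The function $\dd^2(\exp_xa,\exp_xz)-|a-z|^2$ is smooth in $(x,a,z)$ for small $a,z$. It vanishes together with its first derivatives on $\{z=a\}$, and also on $\{z=0\}$ by the first variation formula. Taylor's formula, applied in the variable $z$ and then in the variable $a-z$, bounds it by $C|z|^2|a-z|^2$, uniformly for $x\in K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Let $u$ be $L$-Lipschitz with $|u|\le R$, where $R$ may be infinite. We construct $L$-Lipschitz functions $\varphi_n\in\Tc$ with $|\varphi_n|\le R$. Their gradients being bounded, Mazur's lemma gives convex combinations of tails of the sequence whose gradients converge almost everywhere to some $b$. It then suffices to check that $b(x)\in\partial u(x)$.

In a Hilbert space, compose $u$ with the projection on the first $n$ coordinates, and mollify in these coordinates at scale $1/n$. The resulting $\varphi_n$ converge pointwise to $u$ and satisfy \eqref{eq:semi} for all $x,z$, with a common constant. This inequality passes to convex combinations and to the limit.

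On a manifold, we follow \cite{GW79}. Let $(\chi_i)_{i\ge1}$ be a locally finite partition of unity with compact supports in charts. Let $u_{i,n}$ be a mollification of $u$ in the $i$-th chart, at a scale less than $1/n$ and so small that on the support of $\chi_i$,
\[
|\nabla u_{i,n}|\le L(1+1/n),\qquad|u_{i,n}-u|\,|\nabla\chi_i|\le2^{-i}L/n.
\]
The gradient of $\sum\chi_iu_{i,n}$ is $\sum\chi_i\nabla u_{i,n}+\sum(u_{i,n}-u)\nabla\chi_i$. Hence $\varphi_n:=(1+2/n)^{-1}\sum\chi_iu_{i,n}$ is $L$-Lipschitz. Since $\partial u$ has closed graph and convex values, $\dist(\nabla\varphi_n(x),\partial u(x))\to0$ for every $x$, and this passes to convex combinations.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Fix $o\in\Omega$. Choose $r$ so large that the closed ball $\mathscr B$ of center $o$ and radius $r$ contains the given compact set, and that $\int_{y\notin\mathscr B}(1+r+\dd(o,x))^p\,d\pi<\eps/2$. This is possible by dominated convergence, since $r<\dd(o,y)$ on the domain of integration. By inner regularity, the given set lies in a compact $Y\subset\mathscr B$ such that the same integral over $\{y\in\mathscr B\setminus Y\}$ is less than $\eps/2$. Finally, $\rho_Y\le1+r+\dd(o,\cdot)$.
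\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:saw}]
Let $s_0$ be smooth and $1$-periodic, with $|s_0'|\le4/\kappa$ and $s_0'=1$ near $J_0:=[0,1-\kappa]+\mathbb Z$. For small $h$, take $s:=h\,s_0((\cdot-\tau)/h)$ and $J:=\tau+hJ_0$. The average of $\mu(\{f\notin J\})$ over $\tau\in[0,h]$ equals $\kappa$, so some $\tau$ is suitable.
\end{proof}

\end{document}
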